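\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=8mm,itemsep=1mm}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\HH{\mathrm{H}}
\def\bH{\mathbf{H}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\hU{\widehat{\mathcal{U}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}

\title{On tautological generation for multiplicative quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

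\begin{document}

\begin{abstract}
The cohomology of a twisted character variety is generated by tautological classes, by a theorem of Markman. For multiplicative quiver varieties, McGerty and Nevins proved this for the pure part. We show that it fails for the full cohomology. The weight of a tautological class exceeds its degree by at most two, whereas some multiplicative quiver varieties of dimension $2N$ need a generator for which this excess is $N$, with $N$ arbitrarily large. Generation in excess two fails even for a tree. For the dimension vector $(1,\dots,1)$ we determine all the quivers for which it holds, and we prove that the Kirwan map from the homotopy fibre of the moment map is surjective for every quiver.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The generation problem}
Let $Q=(I,E)$ be a finite quiver, $d\in\N^I$ a dimension vector and $q\in(\C^*)^I$ a generic parameter. Crawley-Boevey and Shaw \cite{CBS} attach to these data a smooth affine variety
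$$\M=\M(Q,d,q)=\Phi^{-1}(q)/\!\!/GL_d,$$
the reduction of a space $\U$ of representations of the double quiver along a group valued moment map $\Phi$. Generic character varieties of punctured spheres are of this form, with $Q$ star-shaped. Twisted character varieties of closed surfaces are open subsets of such varieties, with $Q$ a bouquet of loops.

Markman \cite{Ma} proved that the cohomology ring of a twisted character variety is generated by the tautological classes, that is, the integrals of the Chern classes $c_k$ of the universal bundle over cycles of dimension $0$, $1$ and $2$ in the surface. McGerty and Nevins proved tautological generation for Nakajima quiver varieties \cite{MN1}. They then showed that the Chern classes of the universal bundles generate the \emph{pure part} of the cohomology of a connected smooth multiplicative quiver variety \cite{MN2}. This leaves open whether the rest of $\HH^*(\M)$ is tautological.

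A general $\M$ does not come with a surface, but the problem can be posed in terms of weights. For a smooth variety $Y$, consider the bigraded ring
$$\bH(Y)=\bigoplus_{m,w}\bH^{m,w}(Y),\qquad \bH^{m,w}(Y)=\gr^W_w\HH^m(Y,\C).$$
We call $w-m$ the \emph{excess} of a class in $\bH^{m,w}(Y)$. Let $\ex(Y)$ be the least $k\geqslant0$ such that $\bH(Y)$ is generated by classes of excess at most $k$. By Shende \cite{Sh}, the integral of $c_k$ over a cycle of dimension $i$ has degree $2k-i$ and weight $2k$, hence excess $i$. Thus Markman's theorem gives $\ex(Y)\leqslant2$ for twisted character varieties. The natural classes on $\M$ follow the same pattern: the Chern classes have excess $0$, the classes $\dlog\det(1+x_ey_e)$ have excess $1$, and the symplectic class has excess at most $2$.

\begin{question}\label{q:main}
Does $\ex(\M)\leqslant2$ hold for all generic multiplicative quiver varieties?
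\end{question}

This formulation is ours, and we do not know of a conjecture in print predicting either answer. It is a weak form of tautological generation, since \emph{every} class of excess at most two is allowed as a generator. Our main result is that even this form fails, and that no other constant can replace $2$.

\begin{theorem}\label{thm:main}
The answer to Question~\ref{q:main} is negative. More precisely, the following hold for every generic $q$.
\begin{enumerate}
\item Let $N\geqslant3$ be odd, let $Q$ be the Kronecker quiver with $N+1$ arrows and let $d=(1,1)$. Then $\dim\M=2N$ and $\ex(\M)=N$.
\item Let $Q$ be the tree consisting of two adjacent vertices with four leaves attached to each. Let $d$ be $2$ at the two inner vertices and $1$ at the leaves. Then $\dim\M=10$, the odd cohomology of $\M$ vanishes, and $\ex(\M)\geqslant4$.
\end{enumerate}
\end{theorem}

We call $\M$ \emph{toric} if $Q$ is connected and $d=(1,\dots,1)$. These are the Hausel--Proudfoot varieties of \cite{DMS}. For them we answer the question quiver by quiver. The \emph{blocks} of a graph are its loops, its bridges and its maximal $2$-connected subgraphs.

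\begin{theorem}\label{thm:class}
A toric multiplicative quiver variety satisfies $\ex(\M)\leqslant2$ if and only if every block of the underlying graph either has first Betti number at most two or is a subdivision of the complete graph $K_4$.
\end{theorem}

Markman's theorem can also be stated as the surjectivity of the restriction from the equivariant cohomology of the \emph{homotopy} fibre $\hU$ of $\Phi$, as in the theorem of Bott, Tolman and Weitsman for compact groups \cite{BTW}. For multiplicative quiver varieties the two statements differ, and the second holds in the toric case.

\begin{theorem}\label{thm:kirwan}
Let $\M$ be toric and $T=(\C^*)^I/\C^*$. The restriction map $\HH^*_T(\hU)\to\HH^*(\M)$ is surjective.
\end{theorem}

\subsection{Main ideas of the proof}
The argument has three steps.

\smallskip\noindent\textit{Step $1$.}
A toric $\M$ contains an open torus with normal crossing complement. The classes whose weight is twice their degree are the logarithmic forms on this torus without residue. Such a form is the same as a linear map between two exterior powers of the first homology of the graph which respects a hyperplane arrangement. Theorems~\ref{thm:main}(a) and \ref{thm:class} then become linear algebra.

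\smallskip\noindent\textit{Step $2$.}
For the tree, $\M$ is the union of a character variety of the sphere with eight punctures and a divisor. The divisor is a line bundle over a product of two character varieties. It thus carries two symplectic classes, while $\M$ carries only one, and the Gysin map produces a new generator.

\smallskip\noindent\textit{Step $3$.}
A toric $\M$ has the equivariant cohomology of the open part of $\hU$ where the underlying representation of $Q$ is indecomposable. The criterion of Atiyah and Bott \cite{AB} applies to the complement, which gives Theorem~\ref{thm:kirwan}.

\smallskip
The residue complex of Step 1 is the one used by Migliorini, Shende and Viviani \cite{MSV} for compactified Jacobians. Its relation to toric multiplicative quiver varieties is due to Dancso, McBreen and Shende \cite{DMS}. The proof of curious hard Lefschetz by decomposition into pieces goes back to Lam and Speyer \cite{LS} and Mellit \cite{Me2}. We reprove what we need of both in \S3. The closest positive result on logarithmic forms that we know is in \cite{LS}: on acyclic cluster varieties of full rank, they are generated in degrees one and two.

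\subsection{Some corollaries}
The first is immediate from Theorem~\ref{thm:class}, by taking $d$ supported on a connected component.

\begin{corollary}
If $Q$ has a block with first Betti number at least four, then some multiplicative quiver variety of $Q$ has $\ex(\M)>2$. \qed
\end{corollary}

The second shows that the extra generators are already present on $\hU$.

\begin{corollary}
In the situation of Theorem~\ref{thm:main}$\mathrm{(a)}$, neither $\HH^*(\M)$ nor $\HH^*_T(\hU)$ is generated in degrees less than $N$.
\end{corollary}

\begin{proof}
The excess of a class is at most its degree. Apply Lemma~\ref{lem:excess}(a) and Theorems~\ref{thm:main}(a) and \ref{thm:kirwan}.
\end{proof}

\subsection{General dimension vectors}
Theorems~\ref{thm:class} and \ref{thm:kirwan} concern the toric case only. We do not classify all pairs $(Q,d)$ with $\ex(\M)\leqslant2$, and we do not know whether Theorem~\ref{thm:kirwan} extends to all $d$.

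\subsection{Plan of the paper.}
Section 2 fixes the notation. The toric varieties are described in \S3, and Theorems~\ref{thm:main}(a) and \ref{thm:class} are proved in \S4. The tree is treated in \S5 and the Kirwan map in \S6. Cohomology has complex coefficients throughout.

\section{Multiplicative quiver varieties and the excess.}

\subsection{The varieties}
Let $\U$ be the variety of tuples of linear maps $x_e\colon\C^{d_{s(e)}}\to\C^{d_{t(e)}}$ and $y_e\colon\C^{d_{t(e)}}\to\C^{d_{s(e)}}$, for $e\in E$, such that each $1+x_ey_e$ is invertible. Order the arrows and define $\Phi\colon\U\to GL_d=\prod_iGL_{d_i}$ by
$$\Phi_i=\prod_{t(e)=i}(1+x_ey_e)\prod_{s(e)=i}(1+y_ex_e)^{-1}.$$
The parameter $q$ is \emph{generic} if $\prod_iq_i^{d_i}=1$ and $\prod_iq_i^{d'_i}\neq1$ for all $0\leqslant d'\leqslant d$ other than $0$ and $d$. In that case every point of $\Phi^{-1}(q)$ is a simple representation, and $\M$ is empty or smooth of pure dimension $2N$, where
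$$N=1-\sum_id_i^2+\sum_ed_{s(e)}d_{t(e)}.$$
Up to isomorphism, $\M$ depends neither on the order nor on the orientation. See \cite[\S1]{CBS}.

\subsection{The excess}
Let $Y$ be smooth and connected. Then $\bH^{m,w}(Y)=0$ unless $m\leqslant w\leqslant2m$. Hence the subring
$$R(Y)=\bigoplus_m\bH^{m,2m}(Y)$$
is also the quotient of $\bH(Y)$ by the ideal $\bigoplus_{w<2m}\bH^{m,w}(Y)$.

\begin{lemma}\label{lem:excess}
Let $Y$ and $Y'$ be smooth, connected and nonempty.
\begin{enumerate}
\item We have $\ex(Y)\leqslant k$ if and only if the ring $\HH^*(Y)$ is generated by $\bigoplus_mW_{m+k}\HH^m(Y)$.
\item We have $\ex(Y\times Y')=\max(\ex(Y),\ex(Y'))$.
\item The ring $R(Y)$ is generated in degrees at most $\ex(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product map from the tensor algebra of $\bigoplus_{m>0}W_{m+k}\HH^m(Y)$ to $\HH^*(Y)$ is a morphism of mixed Hodge structures in each degree. It is onto if and only if its associated graded is onto, whence (a). Part (b) follows from the K\"unneth formula. For (c), note that excess and degree agree on the quotient $R(Y)$.
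\end{proof}

\section{The toric varieties.}

\subs{}%
\subsection{Charts and strata}
In this section and the next, $\M$ is toric and $\Gamma$ is the underlying graph of $Q$. Set
$$V=\HH_1(\Gamma,\C)\subset\C^E,\qquad\dim V=N.$$
Let $\ell_e\in V^*$ be the coordinate attached to the edge $e$ and let $V_e=\ker\ell_e$. It is a hyperplane unless $e$ is a bridge. For a spanning tree $\tau$, the forms $\ell_e$ with $e\notin\tau$ are a basis of $V^*$. The dual basis $(v_e)_{e\notin\tau}$ consists of the fundamental cycles.

Put $Z=\{(x,y)\in\C^2\,;\,1+xy\neq0\}$ and $u_e=1+x_ey_e$. Then $\U=Z^E$, and $\Phi$ is the multiplicative boundary of the chain $(u_e)$. For $J\subset E$, let $\M_J\subset\M$ be the locus where $x_e=0$ exactly for $e\in J$.

\begin{lemma}\label{lem:charts}
The following hold.
\begin{enumerate}
\item The open sets $\M(\tau)=\{x_e\neq0\text{ for all }e\in\tau\}$, with $\tau$ a spanning tree, cover $\M$, and $\M(\tau)\cong Z^{E\smallsetminus\tau}$.
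\item The stratum $\M_J$ is nonempty if and only if $\Gamma\smallsetminus J$ is connected. It is then isomorphic to $(\C^*)^{2(N-|J|)}\times\C^{|J|}$.
\item The variety $\M$ is a product of generic toric multiplicative quiver varieties, one for each block of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\M_J$ we have $u_e=1$ for $e\in J$. So the product of the $\Phi_i$ over any component of $\Gamma\smallsetminus J$ is $1$. By genericity $\Gamma\smallsetminus J$ is connected, hence contains a spanning tree.

On $\M(\tau)$ there is a unique way to normalize $x_e=1$ for $e\in\tau$ by the action of $T$. The equation $\Phi=q$ then expresses each $u_e$ with $e\in\tau$ as a constant times a Laurent monomial in the others, and $y_e=u_e-1$. The pairs $(x_e,y_e)\in Z$ with $e\notin\tau$ are free. This proves (a).

The surface $Z$ is the union of the torus $\{x\neq0\}$, with coordinates $x$ and $u$, and of the line $\{x=0\}$. Choosing $\tau$ disjoint from $J$ gives (b).

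For (c), suppose that $\Gamma$ is the union of two connected subgraphs having exactly one vertex $i$ and no edge in common. Identify $T$ with $(\C^*)^{I\smallsetminus\{i\}}$ and drop the equation at $i$, which follows from the others. The group and the equations now split into two factors. In each factor, define the parameter at $i$ by requiring the product of all parameters to be $1$. Both parameters are generic, and we conclude by induction.
\end{proof}

\subsection{The residue complex}
The forms $\dlog u_e$ and $\sum_e\ell_e(v)\dlog x_e$, for $v\in V$, descend to the open torus $\M_\emptyset$. We identify their classes with $\ell_e$ and $v$ respectively. By Lemma~\ref{lem:charts}(a) this gives
$$\HH^*(\M_\emptyset)=\Lambda(V^*\oplus V)=\bigoplus_{a,b}\Lambda^aV^*\otimes\Lambda^bV=\bigoplus_{a,b}\Hom(\Lambda^aV,\Lambda^bV).$$
Let $\omega$ be the $2$-form corresponding to the identity of $V$. In the chart $\M(\tau)$ it reads
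\begin{equation}\label{eq:omega}
\omega=\sum_{e\notin\tau}\dlog u_e\wedge\dlog x_e=\sum_{e\notin\tau}\frac{dy_e\wedge dx_e}{1+x_ey_e}.
\end{equation}
Thus $\omega$ is regular and closed on $\M$. We also write $\omega$ for its class in $\bH^{2,4}(\M)$.

\begin{proposition}\label{prop:toric}
The following hold.
\begin{enumerate}
\item Restriction to $\M_\emptyset$ identifies the ring $R(\M)$ with $R=\bigoplus_{a,b}R^{a,b}$, where
$$R^{a,b}=\big\{\alpha\in\Hom(\Lambda^aV,\Lambda^bV)\,;\,\alpha(\Lambda^aV_e)\subset\Lambda^bV_e\text{ for all }e\in E\big\}.$$
\item The ring $\bH(\M)$ is generated by $\omega$, the classes of excess less than $N$, and the part of degree $N$ of $R$. In particular $\ex(\M)\leqslant\max(2,N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Filtering $\M$ by the codimension of the strata gives a spectral sequence of mixed Hodge structures
$$E_1^{j,m-j}=\bigoplus_{|J|=j}\HH^{m-2j}(\M_J)(-j)\ \Longrightarrow\ \HH^m(\M),$$
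whose first differential is the sum of the residue maps. By Lemma~\ref{lem:charts}(b), the term $E_1^{j,m-j}$ is pure of weight $2(m-j)$. Therefore $d_r=0$ for $r\geqslant2$, all weights are even, and
$$\bH^{m,2(m-j)}(\M)=E_2^{j,m-j}.$$

For $j=0$, this says that $R(\M)$ consists of the classes on $\M_\emptyset$ without residue along the divisors $\M_{\{e\}}$. Let $e$ be an edge which is not a bridge and choose $\tau\not\ni e$. Write $\alpha=\sum c_{S,S'}\,\ell_S\otimes v_{S'}$ in the monomial basis, with $S,S'\subset E\smallsetminus\tau$. Among the basic $1$-forms, only $v_e=\dlog x_e$ has a pole along $\M_{\{e\}}$. The form $\ell_e=\dlog u_e$ restricts to zero there, and the others restrict to a basis of $\HH^1(\M_{\{e\}})$. So the residue vanishes if and only if $c_{S,S'}=0$ whenever $e\in S'\smallsetminus S$. This is the condition in (a). For a bridge that condition is empty.

Cup product with $\omega$ acts on the spectral sequence through restriction to the strata. By \eqref{eq:omega}, with $\tau$ disjoint from $J$, this restriction is a nondegenerate element of $\Lambda^2\HH^1(\M_J)$. Since $\dim\HH^1(\M_J)=2(N-j)$, the map
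$$\omega^{N-k}\colon\HH^{k-j}(\M_J)\to\HH^{2N-k-j}(\M_J)$$
is bijective for all $k\leqslant N$. Thus $\omega^{N-k}$ is an isomorphism from the weight $2k$ part of the complex $E_1$ to its weight $4N-2k$ part. It follows that every class of weight greater than $2N$ in $\bH(\M)$ is a multiple of $\omega$. A class of degree $m$ and weight $w\leqslant2N$ has excess $w-m\leqslant w/2\leqslant N$, with equality only if $w=2m=2N$. This proves (b).
\end{proof}

\section{Logarithmic forms and the classification.}

\subsection{Low bidegrees}

\begin{lemma}\label{lem:low}
Suppose that $\Gamma$ is a block. Then $R^{a,b}=0$ for $a<b$, and $R^{b,b}=\C\,\omega^b$.
\end{lemma}

\begin{proof}
Exterior powers commute with intersections of subspaces. Hence $\alpha\in R^{a,b}$ maps $\Lambda^aF$ to $\Lambda^bF$ for every intersection $F$ of subspaces $V_e$. Fix a spanning tree $\tau$. For $S\subset E\smallsetminus\tau$, the span $F_S$ of the $v_e$ with $e\in S$ is such an intersection. Taking $|S|=a$, we get $\alpha(v_S)=0$ if $a<b$, and $\alpha(v_S)=c_Sv_S$ for some scalar $c_S$ if $a=b$.

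Let $a=b$. As $\omega^b$ is a nonzero multiple of the identity of $\Lambda^bV$, we must show that $c_S$ is independent of $S$. Call $e,e'\notin\tau$ \emph{adjacent} if their fundamental cycles share an edge $f$. Suppose that they are adjacent, that $e\in S$ and that $e'\notin S$. The line $\Lambda^b(F_{S\cup\{e'\}}\cap V_f)$ is stable under $\alpha$, and it is spanned by
$$\bigwedge_{h\in S}\Big(v_h-\frac{\ell_f(v_h)}{\ell_f(v_{e'})}\,v_{e'}\Big).$$
Both $v_S$ and $v_{S'}$, where $S'=(S\smallsetminus\{e\})\cup\{e'\}$, occur in this vector with nonzero coefficient. So $c_S=c_{S'}$.

The adjacency graph on $E\smallsetminus\tau$ is connected. Otherwise $V$ would be the direct sum of two nonzero subspaces supported on disjoint sets of edges, and every circuit would lie in one of these sets. This is impossible, because any two edges of a block lie on a common circuit. Finally, any two $b$-element sets of vertices of a connected graph are related by a sequence of moves replacing an element by a neighbour outside the set. The lemma follows.
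\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Write $N=2b+1$ and label the arrows $0,\dots,b,0',\dots,b'$. Then $V\subset\C^E$ is the hyperplane of vectors with sum zero. Let $(\epsilon_e)$ be the standard basis of $\C^E$. We have $V=W\oplus F$, where
$$W=\langle\epsilon_i-\epsilon_{i'}\,;\,0\leqslant i\leqslant b\rangle,\qquad F=V_{0'}\cap\dots\cap V_{b'},\qquad\dim W=b+1,\qquad\dim F=b.$$
Choose a generator $\theta$ of $\Lambda^bF$ and put
$$\alpha=(\ell_0\wedge\dots\wedge\ell_b)\otimes\theta\in\Hom(\Lambda^{b+1}V,\Lambda^bV).$$
For each $i$, this map kills $\Lambda^{b+1}V_i$ and has its image in $\Lambda^bV_{i'}$. Hence $\alpha\in R^{b+1,b}$.

Regard $\Lambda(V^*\oplus V)$ as the algebra of alternating forms on $V\oplus V^*$, and restrict to the subspace $W\oplus W^\perp$. The form $\omega$ restricts to zero. The form $\alpha$ restricts to a volume form, since $\ell_0,\dots,\ell_b$ are coordinates on $W$ and $W^\perp\cong F^*$. Therefore $\alpha$ is not a multiple of $\omega$.

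Grade $R$ by the difference of the two degrees. By Lemma~\ref{lem:low} this grading is nonnegative, and its degree zero part is $\C[\omega]$. So any sum of products of elements of positive cohomological degree which lies in $R^{b+1,b}$ is a multiple of $\omega$. It follows that $R$ is not generated in degrees less than $N$. Lemma~\ref{lem:excess}(c) gives $\ex(\M)\geqslant N$, and Proposition~\ref{prop:toric}(b) gives equality. \qed

\begin{example}
For four arrows, $\M$ has dimension six. The new generator is the class of the $3$-form
$$\dlog u_0\wedge\dlog u_1\wedge\dlog(x_0/x_1).$$
It is regular on $\M$, and its class does not lie in $\HH^1(\M)\cdot\HH^2(\M)$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:class}}
By Lemmas~\ref{lem:excess}(b) and \ref{lem:charts}(c), we may assume that $\Gamma$ is a block. If $N\leqslant2$, then $\ex(\M)\leqslant2$ by Proposition~\ref{prop:toric}(b). Assume from now on that $N\geqslant3$.

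Suppose that $\ex(\M)\leqslant2$. By Lemmas~\ref{lem:excess}(c) and \ref{lem:low}, the ring $R$ is generated by $V^*$ and $\omega$. Hence
$$R^{N-1,1}=\omega\cdot\Lambda^{N-2}V^*,\qquad\dim R^{N-1,1}\leqslant\binom N2.$$
Let $h$ be the number of distinct hyperplanes $V_e$. As $\Lambda^{N-1}V_e$ is a line, each of them imposes one linear condition on $\Hom(\Lambda^{N-1}V,V)$. So $\dim R^{N-1,1}\geqslant N^2-h$, and $h\geqslant N(N+1)/2$.

The graph $\Gamma$ is a subdivision of a loopless graph $\Gamma'=(I',E')$ whose vertices all have valency at least three. From $2|E'|\geqslant3|I'|$ and $N=|E'|-|I'|+1$ we obtain
$$N(N+1)/2\leqslant h\leqslant|E'|\leqslant3N-3.$$
This gives $(N-2)(N-3)\leqslant0$. So $N=3$, all the inequalities are equalities, and $\Gamma'$ is cubic with four vertices. If two vertices were joined by a double edge, the two other edges at these vertices would define the same hyperplane, contradicting $h=|E'|$. Hence $\Gamma'=K_4$.

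Conversely, let $\Gamma$ be a subdivision of $K_4$. By Proposition~\ref{prop:toric}(b) and Lemma~\ref{lem:low}, it is enough to check that $R^{3,0}$ and $R^{2,1}$ lie in the subring generated by $V^*$ and $\omega$. This is clear for $R^{3,0}=\Lambda^3V^*$. An isomorphism $\Lambda^2V\cong V^*$ given by a volume form identifies $R^{2,1}$ with the space of bilinear forms $\beta$ on $V^*$ such that $\beta(\ell_e,\ell_e)=0$ for all $e$. Up to sign, the $\ell_e$ are the elements $\ell_1,\ell_2,\ell_3$ of a basis and their three differences. Hence $\beta$ is alternating and $\dim R^{2,1}=3$. Multiplication by $\omega$ is injective on $V^*$, so $R^{2,1}=\omega\cdot V^*$. \qed

\section{A tree with two branch vertices.}

\subsection{Character varieties of rank two}
Let $C_1,\dots,C_n$ be conjugacy classes in $GL_2(\C)$, each with two distinct eigenvalues. They are \emph{generic} if the product of their determinants is $1$ and no product of one eigenvalue from each class is $1$. For $n\geqslant4$, write $Y_n$ for any variety of the form
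$$\{(A_1,\dots,A_n)\in C_1\times\dots\times C_n\,;\,A_1\cdots A_n=1\}/\!\!/GL_2$$
with generic classes. It is smooth of dimension $2r$, where $r=n-3$, and $PGL_2$ acts freely on the space of tuples. We use three known results.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item The $E$-polynomial of $Y_n$ is $s^r\,\mathbb H_n(s^{-1/2},s^{1/2})$, see \cite{HLRV}.
\item The Poincar\'e polynomial of $Y_n$ is $t^{2r}\,\mathbb H_n(1,t^{-1})$, see \cite{Me1}.
\item There is a class $\omega\in\bH^{2,4}(Y_n)$ such that $\omega^k\colon\bH^{m,2r-2k}(Y_n)\to\bH^{m+2k,2r+2k}(Y_n)$ is bijective for all $m$ and all $k\geqslant0$, see \cite{Me2}.
\end{enumerate}
Here $\mathbb H_n$ is the polynomial of \cite{HLRV}, which in genus zero and rank two is
$$\mathbb H_n(z,w)=\frac{(1+z^2)^{n-1}}{(z^2-1)(z^2-w^2)}+\frac{(1+w^2)^{n-1}}{(w^2-1)(w^2-z^2)}+\frac{2^{n-1}}{(1-z^2)(1-w^2)}.$$
This divided difference equals $h_r(1+z^2,1+w^2,2)$, where $h_r$ is the complete symmetric polynomial.

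\begin{lemma}\label{lem:Yn}
The variety $Y_n$ is nonempty and connected, and it has no odd cohomology. The space $\HH^2(Y_n)/W_2$ is the line spanned by $\omega$, and has weight four. If $n\geqslant5$ then $\omega^2\neq0$.
\end{lemma}

\begin{proof}
The Poincar\'e polynomial is
$$h_r(1+t^2,2t^2,2t^2)=1+(r+4)t^2+\cdots,$$
a polynomial in $t^2$. The $E$-polynomial is
$$h_r(1+s,s+s^2,2s)=1+(r+3)s+\cdots,$$
and it is palindromic of degree $2r$. Weight two occurs only in $\HH^1$ and $\HH^2$, so Poincar\'e duality gives $\dim W_2\HH^2(Y_n)=r+3$. Finally $\omega^r\neq0$ by (iii).
\end{proof}

\subsection{A decomposition}
Let $(Q,d)$ be as in Theorem~\ref{thm:main}(b), so that $N=5$. Call the inner vertices $o$ and $o'$, with spaces $P$ and $P'$. Orient the middle arrow from $o$ to $o'$ and the other arrows away from the leaves. Let $1,\dots,4$ be the leaves at $o$ and $5,\dots,8$ those at $o'$.

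The equation at the leaf $j$ is $1+y_jx_j=q_j^{-1}$, with $q_j\neq1$. Up to the action of $\C^*$ at that leaf, the pair $(x_j,y_j)$ is therefore the same as a matrix $A_j=1+x_jy_j$ with eigenvalues $1$ and $q_j^{-1}$. Let $x\colon P\to P'$ and $y\colon P'\to P$ be the maps on the middle arrow. Then $\M$ is the quotient by $GL(P)\times GL(P')$ of the variety of tuples $(A_1,\dots,A_8,x,y)$ such that
\begin{equation}\label{eq:tree}
A_1A_2A_3A_4=q_o(1+yx),\qquad A_5A_6A_7A_8\,(1+xy)=q_{o'}.
\end{equation}
Let $D\subset\M$ be the reduced subvariety $\{\det x=0\}$ and $O$ its complement.

\begin{lemma}\label{lem:decomp}
The open set $O$ is a variety $Y_8$. The subvariety $D$ is the total space of a line bundle over a product $Y_5\times Y'_5$ of two such character varieties with five punctures. In particular $D$ is a smooth divisor.
\end{lemma}

\begin{proof}
On $O$, use $x$ to identify $P$ with $P'$. Eliminating $y$ from \eqref{eq:tree} leaves the equation
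$$A_5A_6A_7A_8A_1A_2A_3A_4=q_oq_{o'}.$$
Absorb the scalar into one conjugacy class. The classes are generic because $q_oq_{o'}\prod_{j\in S}q_j\neq1$ for every set $S$ of leaves.

Taking determinants in \eqref{eq:tree}, we see that $\det(1+yx)$ is the constant
$$c=(q_o^2q_1q_2q_3q_4)^{-1}=q_{o'}^2q_5q_6q_7q_8,$$
and $c\neq1$ by genericity. On $D$, both $1+yx$ and $1+xy$ therefore have eigenvalues $c$ and $1$. So each equation in \eqref{eq:tree} defines a point of a character variety with five punctures. For the first one, the products of one eigenvalue from each class are $(q_o\prod_{j\in S}q_j)^{\pm1}$ with $S\subset\{1,\dots,4\}$. Hence its classes are generic, and the same holds for the second.

Fix $A_1,\dots,A_8$ defining points of these two varieties. The equations \eqref{eq:tree} prescribe $1+yx$ and $1+xy$. Let $P=L\oplus K$ and $P'=L'\oplus K'$ be their decompositions into eigenlines for $c$ and $1$. The maps $x$ and $y$ intertwine these two operators, so they respect the decompositions. The solutions with $\det x=0$ are thus as follows: $x|_L\colon L\to L'$ is any isomorphism, $y|_{L'}=(c-1)(x|_L)^{-1}$, $x|_K=0$, and $y|_{K'}\colon K'\to K$ is arbitrary. Their quotient by the centre of $GL(P)\times GL(P')$ is the line
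$$\Hom(L,L')\otimes\Hom(K',K).$$
These lines form an equivariant line bundle for the free action of $PGL_2\times PGL_2$, and $D$ is the total space of its descent. It is smooth of dimension nine.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}
Let $i\colon D\to\M$ be the inclusion. By Lemmas~\ref{lem:Yn} and \ref{lem:decomp}, neither $O$ nor $D$ has odd cohomology. The same then holds for $\M$, and the Gysin sequence breaks into short exact sequences
\begin{equation}\label{eq:gysin}
0\to\bH^{m-2,w-2}(D)\xrightarrow{\ i_*\ }\bH^{m,w}(\M)\to\bH^{m,w}(O)\to0.
\end{equation}
In particular $\HH^2(\M)$ has only the weights $2$ and $4$, and $\bH^{2,4}(\M)$ is spanned by one class $\Omega$, which restricts to $\omega$ on $O$.

Suppose that $\ex(\M)\leqslant3$. The spaces $\bH^{4,8}(\M)$ and $\bH^{6,10}(\M)$ have excess four, so they are spanned by products of classes of positive degree. This gives $\bH^{4,8}(\M)=\C\,\Omega^2$, and then
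$$\bH^{6,10}(\M)=\Omega\cdot\bH^{4,6}(\M)+\bH^{2,2}(\M)\cdot\bH^{4,8}(\M)=\Omega\cdot\bH^{4,6}(\M).$$

Take $\beta\in\bH^{4,8}(D)$ and write $i_*\beta=\Omega\gamma$ with $\gamma\in\bH^{4,6}(\M)$. Then $\omega\cdot\gamma|_O=0$. By (iii) for $O=Y_8$, with $r=5$ and $k=2$, multiplication by $\omega$ is injective on $\bH^{4,6}(O)$. Hence $\gamma=i_*\gamma'$ for some $\gamma'\in\bH^{2,4}(D)$. The projection formula and the injectivity of $i_*$ give $\beta=i^*\Omega\cdot\gamma'$. We conclude that
$$\dim\bH^{4,8}(D)\leqslant\dim\bH^{2,4}(D).$$

By Lemma~\ref{lem:Yn} and the K\"unneth formula, $\bH^{2,4}(D)$ is spanned by the two classes $\omega_1$ and $\omega_2$ coming from $Y_5$ and $Y_5'$. But $\bH^{4,8}(D)$ contains the three independent classes $\omega_1^2$, $\omega_1\omega_2$ and $\omega_2^2$. This contradiction shows that $\ex(\M)\geqslant4$. \qed

\section{The Kirwan map in the toric case.}

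\subsection{The homotopy fibre}
Let $\M$ be toric again. The map $\Phi$ takes values in the torus $\{z\in(\C^*)^I\,;\,\prod_iz_i=1\}$, whose universal cover is $\mathfrak t=\{\xi\in\C^I\,;\,\sum_i\xi_i=0\}$. The homotopy fibre over $q$ is the complex $T$-manifold
$$\hU=\{(p,\xi)\in\U\times\mathfrak t\,;\,\Phi(p)=q\exp(\xi)\},$$
a covering space of $\U$. It contains $\Phi^{-1}(q)$ as the locus $\xi=0$. The map in Theorem~\ref{thm:kirwan} is the restriction
$$\HH^*_T(\hU)\to\HH^*_T(\Phi^{-1}(q))=\HH^*(\M).$$
For $k\geqslant1$, let $\hU_k\subset\hU$ be the open set where the graph with vertices $I$ and edges $\{e\,;\,x_e\neq0\}$ has at most $k$ components. Thus $\hU_{|I|}=\hU$, and $\Phi^{-1}(q)\subset\hU_1$ by Lemma~\ref{lem:charts}.

\begin{lemma}\label{lem:open}
The restriction $\HH^*_T(\hU_1)\to\HH^*(\M)$ is an isomorphism.
\end{lemma}

\begin{proof}
The open sets $\hU(\tau)=\{x_e\neq0\text{ for all }e\in\tau\}$, with $\tau$ a spanning tree, cover $\hU_1$. The boundary map $\partial\colon\C^\tau\to\mathfrak t$ is bijective. On $\hU(\tau)$ we may use $(x_e,u_e)$ as coordinates for $e\in\tau$. For $t\in[0,1]$, replace $\xi$ by $(1-t)\xi$ and $u_e$ by $u_e\exp(-t(\partial^{-1}\xi)_e)$ for $e\in\tau$, leaving the other coordinates fixed. This is a $T$-equivariant deformation retraction of $\hU(\tau)$ onto its locus $\xi=0$. It changes no $x_e$, so it preserves the intersection of $\hU(\tau)$ with any of the other open sets. The lemma follows from the Mayer--Vietoris spectral sequence.
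\end{proof}

\subsection{Proof of Theorem~\ref{thm:kirwan}}
It remains to show that $\HH^*_T(\hU_k)\to\HH^*_T(\hU_{k-1})$ is onto for $k\geqslant2$. We follow the argument of \cite{AB}.

For a partition $\pi$ of $I$ into $k$ parts, let $S_\pi$ be the locus where the parts of $\pi$ are the components of the graph above. Let $E_\pi$ be the set of edges joining different parts. Near a point of $S_\pi$ the partition can only become coarser. Hence $\hU_k\smallsetminus\hU_{k-1}$ is the disjoint union of the closed subsets $S_\pi$ of $\hU_k$, and $S_\pi$ is open in the submanifold $\{x_e=0\text{ for all }e\in E_\pi\}$. Its equivariant Euler class is $\prod_{e\in E_\pi}\chi_e$, where $\chi_e$ is the weight of $x_e$.

Scaling the $y_e$ with $e\in E_\pi$ does not change $\Phi$ on $S_\pi$. It retracts $S_\pi$ equivariantly onto the locus $S^0_\pi$ where these $y_e$ vanish. The subtorus $T_\pi\subset T$ of elements which are constant on each part acts trivially on $S^0_\pi$. Choosing a complement $T'$, we get
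$$\HH^*_T(S_\pi)\cong\HH^*_{T'}(S_\pi^0)\otimes\HH^*(BT_\pi).$$
For $e\in E_\pi$ the restriction of $\chi_e$ to $T_\pi$ is nonzero. So $\chi_e$ is a nonzero linear form in the variables of $\HH^*(BT_\pi)$ plus an element of $\HH^2_{T'}(S^0_\pi)$, and it is not a zero divisor. The Euler class is therefore not a zero divisor, and the Gysin map $\bigoplus_\pi\HH_T^{*-2|E_\pi|}(S_\pi)\to\HH^*_T(\hU_k)$ is injective. The Gysin sequence now gives the required surjectivity. With Lemma~\ref{lem:open}, this proves the theorem. \qed

\begin{thebibliography}{HLRV}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

\bibitem[BTW]{BTW} R. Bott, S. Tolman and J. Weitsman, \emph{Surjectivity for Hamiltonian loop group spaces}, Invent. Math. \textbf{155} (2004).

\bibitem[CBS]{CBS} W. Crawley-Boevey and P. Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. \textbf{201} (2006).

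\bibitem[DMS]{DMS} Z. Dancso, M. McBreen and V. Shende, \emph{Deletion-contraction triangles for Hausel--Proudfoot varieties}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[HLRV]{HLRV} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. \textbf{160} (2011).

\bibitem[LS]{LS} T. Lam and D. E. Speyer, \emph{Cohomology of cluster varieties, I: Locally acyclic case}, Algebra Number Theory \textbf{16} (2022).

\bibitem[Ma]{Ma} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. \textbf{544} (2002).

\bibitem[MN1]{MN1} K. McGerty and T. Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. \textbf{212} (2018).

\bibitem[MN2]{MN2} K. McGerty and T. Nevins, \emph{The pure cohomology of multiplicative quiver varieties}, Selecta Math. \textbf{27} (2021).

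\bibitem[Me1]{Me1} A. Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. \textbf{192} (2020).

\bibitem[Me2]{Me2} A. Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem[MSV]{MSV} L. Migliorini, V. Shende and F. Viviani, \emph{A support theorem for Hilbert schemes of planar curves, II}, Compos. Math. \textbf{157} (2021).

\bibitem[Sh]{Sh} V. Shende, \emph{The weights of the tautological classes of character varieties}, Int. Math. Res. Not. (2017).

\end{thebibliography}

\end{document}
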